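\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\AC}{\mathcal{CAC}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\dl}{\mathfrak d}
\DeclareMathOperator{\sgn}{sgn}

\title{Voronoi tilings of graphs: short proofs by level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two main results in the first paper of Amini and Esteves on Voronoi tilings and degenerations of line bundles. These are the description of the face poset of the cut Voronoi polytope of a graph, and the tiling theorem for arbitrary edge lengths and twisting. Both follow from one lemma, which replaces the quadratic bounds defining the Voronoi cell by piecewise linear ones. The proofs need no classification of facets or vertices, no max-flow min-cut theorem or Farkas lemma, and no theory of zonotopes or submodular functions.
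\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the combinatorial foundations of the work of Amini and Esteves \cite{AE} on limits of line bundles on nodal curves. The dual graph of such a curve carries a lattice of integer cuts, studied by Bacher, de la Harpe and Nagnibeda \cite{BHN}. Its Voronoi cell is the \emph{cut Voronoi polytope}. Theorem~A of \cite{AE} describes the faces of this polytope by acyclic orientations. A second theorem, which we call Theorem~B, assembles the cut Voronoi polytopes of suitable subgraphs into a tiling.

Theorem~A first appeared in Amini's paper \cite{Ami}, and Dancso and Lim \cite{DL} extended the statement and its proof to regular matroids. The proof in \cite{AE} determines in turn the neighbouring cells, the facets, the compatibility of the facets through a given face, and the vertices.

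A shorter route is available through zonotopes. One first proves that the Voronoi cell is a projection of a cube. For flow lattices this goes back to Oda and Seshadri \cite{OS}. For a class of lattices containing the cut lattices, it is proved by Vallentin \cite[Theorem~3.5]{Val} and in \cite[Theorem~2.3]{MPSV}, using a form of the Farkas lemma for vectors of minimal support. Dutour Sikiri\'c and Grishukhin \cite{DG} reach the same zonotope from Edmonds' description of the vertices of submodular base polytopes and the Minkowski additivity of these polytopes. One then applies the correspondence between faces of a zonotope, sign vectors and orientations; see \cite{GZ} and \cite[Lecture~7]{Zie}.

The substantial step on that route is the inclusion of the Voronoi cell in the zonotope. We show that this step can be omitted. The faces can be compared directly on the Voronoi cell, with one explicit point in each, and the projection theorem then becomes a corollary.

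The only proof of Theorem~B that we know is the one in \cite{AE}. It obtains the projection theorem from max-flow min-cut, separates the interiors of the tiles by a case analysis, and constructs a neighbour across each facet. A further case analysis describes the intersections. We replace these steps by one inequality, which shows that each tile is the set of parameters for which a given integer function minimizes an energy.

\subsection{Overview of the results}
Let $G=(V,E)$ be a connected graph and $\E$ its set of oriented edges, two for each edge. Fix a reference orientation of the edges, and write $C^0(G,A)=A^V$ and $C^1(G,A)=A^E$ for $A=\Z,\R$, with the standard scalar products. For $e=uv$, put $df(e):=f(v)-f(u)$, and let $d^*$ be the adjoint of $d$. The Laplacian $\Delta:=d^*d$ has the constants as its kernel, and its image is
\[
H_{0,\R}:=\Bigl\{\eta\in C^0(G,\R)\ \Big|\ \sum_{v\in V}\eta(v)=0\Bigr\}.
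\]
This space carries the quadratic form $q(\Delta h):=\|dh\|^2$ and the lattice $\Lambda_\Z:=\Delta(C^0(G,\Z))$. The map $d^*$ is an isometry from the cut lattice $d(C^0(G,\Z))$ onto $\Lambda_\Z$. The cut Voronoi polytope is
\[
\Vor_G(O):=\bigl\{\eta\in H_{0,\R}\ \big|\ q(\eta)\le q(\eta-\alpha)\text{ for all }\alpha\in\Lambda_\Z\bigr\}.
\]

Given an ordered partition $V_1,\dots,V_s$ of $V$, with $s\ge1$, consider the set $D\subseteq\E$ of all oriented edges going from some $V_i$ to some $V_j$ with $i<j$. Such a set is a \emph{coherent acyclic orientation of a cut subgraph} of $G$. These sets form a poset $\AC$, in which $D_1\preceq D_2$ means $D_2\subseteq D_1$.

\begin{thmA}[{\cite[Theorem~A]{AE}}]
The faces of $\Vor_G(O)$, ordered by inclusion, form a poset isomorphic to $\AC$.
\end{thmA}

Now choose edge lengths $\ell\colon E\to\Z_{>0}$ and a twisting $\m\in C^1(G,\Z)$. For $f\in C^0(G,\Z)$ and $e\in E$, put
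\[
t_f(e):=\frac{df(e)+\m_e}{\ell_e},\qquad
\dl_f(e):=\frac{\lfloor t_f(e)\rfloor+\lceil t_f(e)\rceil}{2}.
\]
Let $G_f$ be the spanning subgraph formed by the edges with $t_f(e)\in\Z$. When $G_f$ is connected, put
\begin{equation}\label{eq:tile}
T_f:=d^*(\dl_f)+\Vor_{G_f}(O)\subseteq H_{0,\R}.
\end{equation}
In \cite[Section~5]{AE} these objects are denoted $\dl^\m_f$, $G^\m_f$ and $\Vor^\m_H(f)$. A \emph{tiling} is a family of polytopes which covers the space, is closed under taking faces, and in which any two members are disjoint or meet in a common face.

\begin{thmB}[{\cite[Theorem~5.9]{AE}}]
The polytopes $T_f$, for $f\in C^0(G,\Z)$ with $G_f$ connected, form together with their faces a tiling of $H_{0,\R}$. Two such polytopes $T_f$ and $T_h$ have disjoint interiors unless $h-f$ is constant.
\end{thmB}

The ideas we combine are classical, although we prove what we use. Decomposing a function into its level sets underlies Edmonds' greedy algorithm \cite{Edm} and the Lov\'asz extension \cite{Lov}. It also appears in \cite[Proposition~3.12]{AE}, which is the equivalence of (i) and (ii) in Lemma~\ref{lem:level}. Our comparison of faces is the usual computation of the normal fan of a zonotope, arranged so that one need not know that the polytope is a zonotope. Producing a tiling from a convex function goes back to Voronoi \cite{Vor}; see \cite{AP} for zonotopal tilings. Our energy is L-convex in the sense of Murota, and testing minimality on characteristic functions is his optimality criterion \cite[Chapter~7]{Mur}.

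\subsection{Content of the paper}
Section~\ref{sec:one} contains the level set lemma and the proof of Theorem~A. Section~\ref{sec:two} contains the proof of Theorem~B, which uses the lemma but not Theorem~A. Each section closes by recovering a more precise statement from \cite{AE}.

\subsection{Convention}
Graphs are finite and loopless, and may have parallel edges. The characteristic function of $S\subseteq V$ is $\chi_S$, and $\sgn 0=0$. A polytope is a bounded intersection of finitely many closed half-spaces. A face is the set of points of the polytope at which some linear form is maximal. Thus faces are non-empty, and the polytope is one of them.

Theorem~A needs only these definitions. For Theorem~B we also use that a non-empty intersection of faces is a face, and that the faces of a face $A$ of $P$ are the faces of $P$ contained in $A$. Corollary~\ref{cor:cube} uses that a polytope is the convex hull of its vertices. See \cite[Lecture~2]{Zie} for these facts.

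\section{Tilings I: the cut Voronoi polytope}\label{sec:one}

\subsection{Setting}
For $\eta=\Delta h$ we have
\[
q(\eta-\Delta g)-q(\eta)=\|dh-dg\|^2-\|dh\|^2=\|dg\|^2-2\langle\eta,g\rangle.
\]
Therefore
\begin{equation}\label{eq:vor}
\Vor_G(O)=\bigl\{\eta\in H_{0,\R}\ \big|\ \langle\eta,g\rangle\le\tfrac12\|dg\|^2\text{ for all }g\in C^0(G,\Z)\bigr\}.
\end{equation}
For a disconnected graph on $V$, we take \eqref{eq:vor} as the definition. Put
\[
N_G(g):=\frac12\sum_{e\in E}|dg(e)|\qquad\text{for }g\in C^0(G,\R).
\]

\begin{lemma}[Level sets]\label{lem:level}
Let $G$ be a graph, connected or not. For $\eta\in H_{0,\R}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\eta\in\Vor_G(O)$;
\item[(ii)] $\langle\eta,\chi_S\rangle\le N_G(\chi_S)$ for all $S\subseteq V$;
\item[(iii)] $\langle\eta,g\rangle\le N_G(g)$ for all $g\in C^0(G,\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every integer $n$ satisfies $|n|\le n^2$, with equality for $n\in\{0,\pm1\}$. Hence (iii) implies (i), and (i) implies (ii).

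Assume (ii). Adding a constant to $g$ changes neither side of (iii), so we may suppose $g\ge0$. Let $S_t:=\{v\mid g(v)>t\}$. An edge $e$ has exactly one end in $S_t$ for $t$ in an interval of length $|dg(e)|$. Thus
\[
\langle\eta,g\rangle=\int_0^\infty\langle\eta,\chi_{S_t}\rangle\,\mathrm dt
\le\int_0^\infty N_G(\chi_{S_t})\,\mathrm dt=N_G(g).\qedhere
\]
\end{proof}

The finitely many inequalities in (ii) bound each $\eta(v)$ from above, and $\sum_v\eta(v)=0$. So $\Vor_G(O)$ is indeed a polytope.

\subsection{The face poset}

\begin{defi}[Orientation and face of a function]
For $f\in C^0(G,\R)$, let $D_f$ be the set of oriented edges $uv\in\E$ with $f(u)<f(v)$. Let $P_f$ be the face of $\Vor_G(O)$ on which $\langle\,\cdot\,,f\rangle$ is maximal.
\end{defi}

Every face is of the form $P_f$. The sets $D_f$ are exactly the elements of $\AC$, because the fibres of $f$, listed by increasing value, form an ordered partition of $V$, and every ordered partition arises in this way. So the next statement proves Theorem~A.

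\begin{thm}\label{thm:faces}
For $f,g\in C^0(G,\R)$, we have $P_f\subseteq P_g$ if and only if $D_g\subseteq D_f$. Hence $D_f\mapsto P_f$ is a well-defined isomorphism from $\AC$ onto the face poset of $\Vor_G(O)$.
\end{thm}

\begin{proof}
Put $p_f:=\frac12d^*(\sgn df)\in H_{0,\R}$. For every $g$,
\begin{equation}\label{eq:sign}
\langle p_f,g\rangle=\frac12\sum_{e\in E}\sgn\bigl(df(e)\bigr)\,dg(e)\le N_G(g),
\end{equation}
with equality if and only if $D_g\subseteq D_f$. By Lemma~\ref{lem:level}, the point $p_f$ lies in $\Vor_G(O)$, and $\langle\,\cdot\,,f\rangle\le N_G(f)$ on $\Vor_G(O)$. This bound is attained at $p_f$, so
\begin{equation}\label{eq:face}
p_f\in P_f=\bigl\{\eta\in\Vor_G(O)\ \big|\ \langle\eta,f\rangle=N_G(f)\bigr\}.
\end{equation}

If $P_f\subseteq P_g$, then $p_f\in P_g$. Thus equality holds in \eqref{eq:sign}, and $D_g\subseteq D_f$.

Conversely, suppose $D_g\subseteq D_f$. Multiplying $g$ by a small positive number does not change $P_g$, so we may assume that $dg(e)$ lies between $0$ and $df(e)$ for each $e$. Then $N_G(g)+N_G(f-g)=N_G(f)$. For $\eta\in P_f$, Lemma~\ref{lem:level} gives
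\[
\langle\eta,g\rangle\le N_G(g)\qquad\text{and}\qquad\langle\eta,f-g\rangle\le N_G(f-g).
\]
The sum of these two inequalities is an equality, by \eqref{eq:face}. So the first is an equality, that is, $\eta\in P_g$.
\end{proof}

\subsection{The projection of the cube}
The following consequence is not used in the proofs of Theorems~A and~B; compare \cite[Theorem~3.14(i)]{AE}. For a spanning subgraph $K$ of $G$, let $\square_K$ be the set of $x\in[-\frac12,\frac12]^E$ which vanish outside $E(K)$.

\begin{cor}\label{cor:cube}
We have $\Vor_G(O)=d^*(\square_G)$. Moreover, $P_f=p_f+d^*(\square_K)$, where $K$ is the spanning subgraph formed by the edges with $df(e)=0$. In particular, $\dim P_f$ is $|V|$ minus the number of connected components of $K$.
\end{cor}

\begin{proof}
For $x\in\square_G$ we have $\langle d^*x,g\rangle=\langle x,dg\rangle\le N_G(g)$, so $d^*(\square_G)\subseteq\Vor_G(O)$. By \eqref{eq:face}, each vertex of $\Vor_G(O)$ is one of the points $p_f\in d^*(\square_G)$, and convexity gives the reverse inclusion. Next, $\langle x,df\rangle=N_G(f)$ if and only if $x_e=\frac12\sgn df(e)$ for all $e\notin E(K)$. This gives the formula for $P_f$, whose dimension is therefore the rank of the incidence matrix of $K$.
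\end{proof}

\section{Tilings II: edge lengths and twisting}\label{sec:two}

Fix a connected graph $G$, edge lengths $\ell$ and a twisting $\m$. In this section $f$, $g$ and $h$ denote elements of $C^0(G,\Z)$. By means of \eqref{eq:vor}, formula \eqref{eq:tile} defines a polytope $T_f$ even when $G_f$ is disconnected.

\subsection{The energy}

\begin{defi}[Energy]
For $e\in E$, define $\varphi_e\colon\Z\to\R$ by
\[
\varphi_e(0)=0,\qquad
\varphi_e(n+1)-\varphi_e(n)=\Bigl\lfloor\frac{n+\m_e}{\ell_e}\Bigr\rfloor+\frac12\quad\text{for all }n\in\Z.
\]
We call these differences the \emph{slopes} of $\varphi_e$. For $\eta\in H_{0,\R}$, put
\[
Q(f):=\sum_{e\in E}\varphi_e\bigl(df(e)\bigr),\qquad Q_\eta(f):=Q(f)-\langle\eta,f\rangle.
\]
\end{defi}

The slopes are non-decreasing in $n$ and tend to $\pm\infty$ as $n\to\pm\infty$. Adding a constant to $f$ does not change $Q_\eta(f)$. When $\ell=1$ and $\m=0$, we have $Q(f)=\frac12\|df\|^2$, and minimizing $Q_\eta$ amounts to finding a point of $\Lambda_\Z$ closest to $\eta$.

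\begin{prop}\label{prop:energy}
For all $\eta$, $f$ and $g$, we have
\begin{equation}\label{eq:key}
Q_\eta(f+g)-Q_\eta(f)\ \ge\ N_{G_f}(g)-\langle\eta-d^*(\dl_f),g\rangle,
\end{equation}
with equality if $g=\chi_S$ for some $S\subseteq V$. Consequently, $\eta\in T_f$ if and only if $f$ minimizes $Q_\eta$ on $C^0(G,\Z)$.
\end{prop}

\begin{proof}
Fix an edge $e$ and put $n:=df(e)$. Let $\epsilon:=\frac12$ if $e\in E(G_f)$, and $\epsilon:=0$ otherwise. Since $\lfloor(a-1)/\ell_e\rfloor=\lceil a/\ell_e\rceil-1$ for $a\in\Z$, the two slopes adjacent to $n$ are
\begin{equation}\label{eq:slopes}
\begin{aligned}
\varphi_e(n+1)-\varphi_e(n)&=\lfloor t_f(e)\rfloor+\tfrac12=\dl_f(e)+\epsilon,\\
\varphi_e(n)-\varphi_e(n-1)&=\lceil t_f(e)\rceil-\tfrac12=\dl_f(e)-\epsilon.
\end{aligned}
\end{equation}
As the slopes are non-decreasing, every $k\in\Z$ satisfies
\begin{equation}\label{eq:edge}
\varphi_e(n+k)-\varphi_e(n)\ge\dl_f(e)\,k+\epsilon|k|,
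\end{equation}
with equality if $|k|\le1$. Take $k=dg(e)$, sum over $e$, and subtract $\langle\eta,g\rangle$. This proves the first assertion.

Now apply Lemma~\ref{lem:level} to the graph $G_f$ and the point $\eta-d^*(\dl_f)$. If $\eta\in T_f$, then the right side of \eqref{eq:key} is non-negative by (iii), so $f$ minimizes $Q_\eta$. If $f$ minimizes $Q_\eta$, then the equalities for $g=\chi_S$ give (ii), so $\eta\in T_f$.
\end{proof}

\subsection{The mixed Voronoi tiling}

\begin{proof}[Proof of Theorem B]
\emph{Covering.} Let $\eta\in H_{0,\R}$ and write $\eta=d^*x$. Then
\[
Q_\eta(f)=\sum_{e\in E}\Bigl(\varphi_e\bigl(df(e)\bigr)-x_e\,df(e)\Bigr),
\]
and the term indexed by $e$ tends to $+\infty$ with $|df(e)|$. Fix $v_0\in V$. A function vanishing at $v_0$ is determined by its differential, so the minimizers of $Q_\eta$ which vanish at $v_0$ form a finite non-empty set. Choose $f$ in this set with $\sum_vf(v)$ maximal. By Proposition~\ref{prop:energy}, $\eta\in T_f$.

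Suppose $G_f$ has a connected component whose vertex set $S$ does not contain $v_0$. Then $N_{G_f}(\pm\chi_S)=0$, so $\langle\eta-d^*(\dl_f),\chi_S\rangle=0$ by Lemma~\ref{lem:level}(iii). The equality case of \eqref{eq:key} gives $Q_\eta(f+\chi_S)=Q_\eta(f)$, contrary to the choice of $f$. Hence $G_f$ is connected.

\smallskip

\emph{Intersections.} By Proposition~\ref{prop:energy}, each $\eta\in T_f$ satisfies $Q_\eta(f)\le Q_\eta(h)$, that is,
\begin{equation}\label{eq:wall}
\langle\eta,h-f\rangle\le Q(h)-Q(f),
\end{equation}
and equality holds if and only if $\eta\in T_h$. Thus $C:=T_f\cap T_h$, if non-empty, is a face of $T_f$, and by symmetry of $T_h$. If $h-f$ is not constant, then $C$ lies in an affine hyperplane of $H_{0,\R}$, so the two interiors are disjoint.

Finally, let $A$ and $B$ be faces of $T_f$ and $T_h$ which meet. Then $A\cap C$ and $B\cap C$ are faces of $C$, and so is their intersection $A\cap B$. It is therefore a face of $T_f$ and of $T_h$, and hence of $A$ and of $B$.
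\end{proof}

\begin{remark}
The tiles are presented in two ways in \cite{AE}, and Theorem~B covers both. In Section~5 of that paper they are the images $d^*(\dl_f+\square_{G_f})$, which equal $T_f$ by Corollary~\ref{cor:cube} applied to $G_f$. In its introduction, $f$ may take real values. This adds no tiles: $df$ is integral on $G_f$, so if $G_f$ is connected then $f$ is integral up to a constant. The case $\m=0$ is \cite[Theorem~4.16]{AE}.
\end{remark}

\subsection{Intersecting tiles}
The same inequalities give the gluing rule of \cite[Proposition~5.12]{AE}. Suppose $G_f$ and $G_h$ are connected, and put $g:=h-f$. Let $D_1$ be the coherent acyclic orientation defined by $g$ in $G_f$, and $D_2$ the one defined by $-g$ in $G_h$. Let $\chi_{D_1}\in C^1(G,\Z)$ equal $\sgn dg$ on $E(G_f)$ and zero elsewhere. Let $\chi_{D_2}$ equal $-\sgn dg$ on $E(G_h)$ and zero elsewhere.

\begin{cor}
The tiles $T_f$ and $T_h$ meet if and only if
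\begin{equation}\label{eq:glue}
\dl_f+\tfrac12\chi_{D_1}=\dl_h+\tfrac12\chi_{D_2}.
\end{equation}
In that case their intersection is the face of $T_f$ corresponding to $D_1$, and also the face of $T_h$ corresponding to $D_2$.
\end{cor}

\begin{proof}
By \eqref{eq:face}, the maximum of $\langle\,\cdot\,,g\rangle$ on $T_f$ is $\langle\dl_f,dg\rangle+N_{G_f}(g)$, and it is attained exactly on the face corresponding to $D_1$. By \eqref{eq:wall}, the intersection $T_f\cap T_h$ is this face if the maximum equals $Q(h)-Q(f)$, and is empty otherwise.

So the tiles meet if and only if \eqref{eq:edge}, with $k=dg(e)$, is an equality for every $e$. If $dg(e)=0$, this equality and \eqref{eq:glue} both hold at $e$. If $dg(e)\neq0$, equality means that all the slopes of $\varphi_e$ between $df(e)$ and $dh(e)$ agree. By monotonicity, this holds exactly when the two extreme ones agree. By \eqref{eq:slopes}, these are the values at $e$ of the two sides of \eqref{eq:glue}. The assertion on $D_2$ follows by exchanging $f$ and $h$.
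\end{proof}

\end{document}
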